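\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\I}{{\mathcal I}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\depth}{depth}
\numberwithin{equation}{section}

\title{Relative resolutions via iterated truncations}
\author{Claude}
\date{Autonomous unpublished manuscript}

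\begin{document}

\begin{abstract}
Chach\'olski, Neeman, Pitsch and Scherer proved that, over a commutative Noetherian ring of finite Krull dimension, Spaltenstein's tower of truncations resolves every unbounded complex relative to any injective class $\I$ of injective modules. In infinite dimension an error term can appear. We apply the construction again to the error term, and so on, and determine exactly when the process stops. Over every commutative Noetherian ring $R$ it yields a resolution after $\omega$ rounds. A finite number $m$ of rounds suffices if and only if an ordinal-valued cohomological dimension of $\I$ is less than $\omega\cdot m$. This holds for all $\I$ if and only if the ordinal Krull dimension of $R$ is less than $\omega\cdot m$. For noncommutative algebras which are finite over a Noetherian ring of dimension $d$, we show that $d+1$ rounds suffice and that this is optimal.
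\end{abstract}

\maketitle

\section*{Introduction}
The purpose of this article is to build relative injective resolutions of unbounded complexes over an arbitrary commutative Noetherian ring, using only resolutions of left bounded complexes, cones and limits of towers, and to count how many steps this takes. The method starts from Spaltenstein's \cite{Spa}: one resolves the truncations $\tau_{\le n}X$ of a complex $X$ in a compatible way and passes to the limit. This produces a map $X\to TX$ whose target has all the properties expected of a resolution. The map itself, however, need not be a weak equivalence.

Chach\'olski, Neeman, Pitsch and Scherer \cite{CNPS} studied this construction relative to an injective class $\I$. In their language, towers form a \emph{model approximation} when $X\to TX$ is an $\I$-equivalence for all $X$. They proved this under a relative form AB4*-$\I$-$n$ of an axiom of Roos \cite{Roos}, and for every injective class of injectives over a commutative Noetherian ring of finite Krull dimension \cite[Theorems~6.4 and~7.4]{CNPS}. They also found a class for which it fails over Nagata's ring of infinite dimension \cite[Theorem~8.4]{CNPS}. Virili \cite{Vir} obtained Roos' axiom for quotients of finite Gabriel dimension of certain locally Noetherian categories. Herbera, Pitsch, Saor\'{\i}n and Virili \cite{HPSV} showed that several other explicit constructions also break down over Nagata's ring, and asked whether resolutions, when they exist, can be built by a step-by-step procedure. For the classes considered here abstract existence is known \cite{AJS,Ser}.

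We treat the fibre of $X\to TX$ as an error term, apply $T$ to it, and use the result to correct $TX$. Repeating this gives a tower of complexes $\cdots\to J_2\to J_1=TX$ under $X$, with limit $J_\omega$. We say that \emph{$m$ rounds resolve $X$} if $X\to J_m$ is an $\I$-equivalence. No hypothesis on the dimension is needed for convergence.

\medskip
\noindent{\bf Theorem~\ref{thm omega}.}
\emph{Let $\I$ be an injective class of injectives over a commutative Noetherian ring. Then $\omega$ rounds resolve every complex.}
\medskip

To count the rounds we attach to $\I$ an ordinal $\cd(\I)$, the rank of a well-founded tree of non-zero cup products. It extends the usual cohomological dimension of the set of primes defining $\I$, and distinguishes between different ways of being infinite. Our main result is the following, where $\omega\cdot m=\omega+\dots+\omega$.

\medskip
\noindent{\bf Theorem~\ref{thm main}.}
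\emph{Let $\I$ be an injective class of injectives over a commutative Noetherian ring, and $m\ge1$ an integer. Then $m$ rounds resolve every complex if and only if $\cd(\I)<\omega\cdot m$.}
\medskip

The Krull dimension of a Noetherian ring also has a natural ordinal value $\dim R$, and every ordinal occurs \cite{GR,Gul}. We prove transfinite analogues of Grothendieck's vanishing and non-vanishing theorems which compare $\cd(\I)$ with $\dim R$. They give the sharp bound in terms of the ring.

\medskip
\noindent{\bf Theorem~\ref{thm Krull}.}
\emph{Let $R$ be a commutative Noetherian ring and $m\ge1$ an integer. Then $m$ rounds resolve every complex, for every injective class of injectives, if and only if $\dim R<\omega\cdot m$. If $\dim R\ge\omega^2$, there are a class and a complex for which no finite number of rounds suffices.}
\medskip

The ``if'' part for $m=1$ is \cite[Theorem~7.4]{CNPS}. Nagata's ring has dimension $\omega$ and needs exactly two rounds. One cannot avoid iterating by choosing other truncations or larger diagrams: if $\cd(\I)$ is infinite, some resolution is not even a retract of a homotopy limit of left bounded resolutions (Proposition~\ref{prop nolimit}).

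Without commutativity the count changes. Each unit of dimension, rather than each multiple of $\omega$, can cost one round.

\medskip
\noindent{\bf Theorem~\ref{thm algebra}.}
\emph{Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring of finite Krull dimension $d$. Then $d+1$ rounds resolve every complex of $\Lambda$-modules, for every injective class of injectives. For each $d$ there is an example where $d$ rounds do not suffice.}
\medskip

In particular the commutativity in \cite[Theorem~7.4]{CNPS} is essential already in dimension one. We do not obtain a count for each individual class over such algebras, nor any bound for general left Noetherian rings.

Several ideas are borrowed. Iterating on the fibre is the pattern of an Adams tower, and of the long localization tower of Dror and Dwyer \cite{DD}. For the role of ghost and phantom maps see Christensen \cite{Chr}. Ranks of trees were used by Borst \cite{Borst} to extend covering dimension to the ordinals. Comparing a sum of suspensions with the corresponding product is the method of Neeman \cite{Nee2} and of \cite[Section~8]{CNPS}.

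\section{Iterating Spaltenstein's construction}
In this section $\Lambda$ is any ring. We fix the terminology, define the rounds, and identify the error left after each of them.

\subsection{Injective classes of injectives}
An \emph{injective class of injectives} is a class $\I$ of injective left $\Lambda$-modules, closed under products and retracts, such that each module $M$ has a map to a member of $\I$ through which all maps from $M$ to members of $\I$ factor. We exclude the zero class. A module $M$ is \emph{torsion} if $\Hom(M,W)=0$ for all $W\in\I$. The torsion modules form a hereditary torsion class. Every proper hereditary torsion class arises in this way, by taking for $\I$ the torsion-free injectives.

Complexes are graded homologically. A complex $X$ is \emph{$n$-connected} if $H_i(X)$ is torsion for $i\le n$, and \emph{trivial} if this holds for all $n$. It is \emph{left bounded} if $H_i(X)=0$ for $i\gg0$. An \emph{$\I$-equivalence} is a map with trivial cone.

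We call a complex $J$ \emph{fibrant} if its terms lie in $\I$ and every chain map from a trivial complex to $J$ is null-homotopic. A \emph{resolution} is an $\I$-equivalence with fibrant target. A complex with terms in $\I$ which vanishes in high degrees is fibrant. Fibrant complexes are closed under degreewise split extensions and under limits of towers of degreewise split epimorphisms, as one sees by applying the $\Hom$ complex out of a trivial complex.

Let $\D(\Lambda)$ be the ordinary derived category, and write $[X,Y]$ for its groups of morphisms. We view it as a stable $\infty$-category, so that fibres and limits are functorial. Limits in $\D(\Lambda)$ are homotopy limits, and tensor products of complexes are derived. A complex $Y$ is \emph{local} if $[N,Y]=0$ for all trivial $N$. Fibrant complexes are local, and local complexes are closed under shifts and limits.

There is an exact functor $L$ with a natural $\I$-equivalence $X\to LX$ to a local complex. Indeed, the image of $X$ in the Gabriel quotient by the torsion modules has a K-injective resolution \cite[Theorem~5.4]{AJS}, and one applies the section functor to it. We use $L$ in proofs only. It is not part of the construction.

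\begin{lemma}\label{lem orth}
Suppose $H_i(Y)=0$ for $i>n$. Then $H_i(LY)=0$ for $i>n$, and $[X,LY]=0$ for every $n$-connected $X$.
\end{lemma}

\begin{proof}
The complex $\tau_{\le n}Y$ has a resolution concentrated in degrees $\le n$ by \cite[Theorem~5.2]{CNPS}, and this represents $LY$. Since $\tau_{>n}X\to X$ is an $\I$-equivalence, $[X,LY]=[\tau_{>n}X,LY]=0$.
\end{proof}

\subsection{The rounds}
Choose compatible resolutions $\tau_{\le n}X\to I_n$, with $I_n$ concentrated in degrees $\le n$ and each $I_{n+1}\to I_n$ a degreewise split epimorphism, as in \cite[Section~5]{CNPS}. Spaltenstein's construction is the chain map $X\to TX=\lim_n I_n$. Its target is fibrant.

\begin{definition}\label{def rounds}
Start with $g_0\colon X\to J_0=0$. Given $g_m\colon X\to J_m$, let $G_m$ be its homotopy fibre:
\[
(G_m)_i=X_i\oplus(J_m)_{i+1},\qquad d(x,y)=(dx,\,g_mx-dy).
\]
Write the map $G_m\to TG_m$ as $(x,y)\mapsto ax+by$, and put
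\[
(J_{m+1})_i=(J_m)_i\oplus(TG_m)_i,\quad d(y,t)=(dy,\,dt-by),\quad g_{m+1}=(g_m,a).
\]
Let $g_\omega\colon X\to J_\omega$ be the limit along the projections $J_{m+1}\to J_m$. For $m\le\omega$ we say that \emph{$m$ rounds resolve $X$} if $g_m$ is an $\I$-equivalence.
\end{definition}

As $G_m\to TG_m$ is a chain map, $da=ad+bg_m$ and $db=-bd$. Hence $J_{m+1}$ is a complex and $g_{m+1}$ a chain map. The projection $J_{m+1}\to J_m$ is degreewise split with kernel $TG_m$, so $J_m$ is fibrant for all $m\le\omega$. Moreover $J_1=TX$. Thus towers form a model approximation in the sense of \cite{CNPS} exactly when one round resolves every complex.

\subsection{The error functor}
In $\D(\Lambda)$ we have $TX\simeq\lim_nL\tau_{\le n}X$. Define the \emph{error} $EX$ as the fibre of $LX\to TX$, that is
\[
EX=\lim\nolimits_nL\tau_{>n}X .
\]
The functors $T$ and $E$ are additive, commute with suspension, invert $\I$-equivalences and take local values. If $X$ is left bounded then $TX\simeq LX$. We write $E^m$ for the $m$-th iterate, with $E^0=L$.

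\begin{proposition}\label{prop error}
For finite $m$, $m$ rounds resolve $X$ if and only if $E^mX=0$. If $EY\to LY$ is zero on homology for all $Y$, then $\omega$ rounds resolve every complex.
\end{proposition}

\begin{proof}
By the formulas of Definition~\ref{def rounds}, $G_{m+1}$ is the homotopy fibre of $G_m\to TG_m$. So $LG_{m+1}\to LG_m$ is identified with $EG_m\to LG_m$, and $LG_m\simeq E^mX$ by induction. This gives the first claim. The fibre of $LX\to J_\omega$ is $\lim_mLG_m$. It vanishes by the Milnor sequence if the transition maps are zero on homology.
\end{proof}

We record two formal properties. In the first, $\Lambda'$ is another ring with an injective class of injectives.

\begin{lemma}\label{lem commute}
Let $\Psi\colon\D(\Lambda')\to\D(\Lambda)$ be an exact functor which preserves products, local complexes, left bounded complexes, and $n$-connected complexes for each $n$. Then $E^m\Psi X\simeq\Psi E^mX$ for all $m\ge0$.
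\end{lemma}

\begin{proof}
Since $\Psi$ preserves trivial and local complexes, it commutes with $L$. The complex $X_n=\Psi L\tau_{\le n}X$ is local and left bounded, so $TX_n\simeq X_n$. The fibre of $\Psi X\to X_n$ is $n$-connected, so $L\tau_{\le k}\Psi X\simeq L\tau_{\le k}X_n$ for $n\ge k$. Therefore
\[
T\Psi X\simeq\lim\nolimits_k\lim\nolimits_nL\tau_{\le k}X_n\simeq\lim\nolimits_nX_n\simeq\Psi TX,
\]
compatibly with the maps from $\Psi X$. Take fibres and iterate.
\end{proof}

\begin{lemma}\label{lem sum}
If $W_n$ is $(n-1)$-connected for each $n\ge0$, the projections induce an equivalence $T(\bigoplus_nW_n)\simeq\prod_nTW_n$.
\end{lemma}

\begin{proof}
The corresponding statement for $L\tau_{\le k}$ holds because this functor kills $\bigoplus_{n>k}W_n$. Take the limit over $k$.
\end{proof}

\section{Convergence over a Noetherian ring}
From here to the end of Section~\ref{sec Krull}, $R$ is a commutative Noetherian ring and $\I$ an injective class of injective $R$-modules. In this section we use the finiteness of the height of each prime to control the error.

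The torsion modules are those supported in a specialization closed subset $Z\subsetneq\Spec R$, and every such subset occurs. For a sequence $\bx=(x_1,\dots,x_h)$ we have the Koszul and \v{C}ech complexes
\[
K(\bx)=\bigotimes\nolimits_i(R\xrightarrow{x_i}R),\qquad \check C(\bx)=\bigotimes\nolimits_i(R\to R[1/x_i]),
\]
both placed in degrees $h,\dots,0$. We use the following standard facts; see \cite{Nee}, \cite[Sections~6, 8 and~9]{BIK} and \cite{24}.
\begin{enumerate}
\item[(F1)] The trivial complexes form the localizing subcategory generated by the Koszul complexes on generators of the primes in $Z$. In particular a module is local if every $\fp\in Z$ contains an element acting invertibly on it.
\item[(F2)] There is a natural equivalence $LX\simeq LR\otimes X$.
\item[(F3)] The fibre of $R\to LR$ has in degree $-i$ the local cohomology $H^i_Z(R)=\operatorname{colim}_{V(\fa)\subset Z}H^i_\fa(R)$. By Grothendieck's vanishing theorem, $H^i_Z(R)_\fp=0$ for $i>\height\fp$.
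\end{enumerate}
By a \emph{perfect} complex we mean a bounded complex of finitely generated projective modules.

\begin{lemma}\label{lem height}
Let $X$ be $n$-connected and $Q$ perfect, concentrated in degrees $\le b$. Then $[Q,LX]_\fp=0$ whenever $\height\fp\le n-b$.
\end{lemma}

\begin{proof}
By (F2) and (F3) the complex $(LX)_\fp\simeq(LR)_\fp\otimes\tau_{>n}X$ has homology only in degrees $>n-\height\fp\ge b$. The functor $[Q,-]$ commutes with localization at $\fp$.
\end{proof}

\begin{proposition}\label{prop phantom}
Let $Y$ be a complex and $Y_n=L\tau_{>n}Y$. For perfect $Q$ there is an isomorphism
\[
[Q,EY]\cong\lim\nolimits^1_n[\Sigma Q,Y_n],
\]
natural in $Q$, and the map $[Q,EY]\to[Q,LY]$ is zero.
\end{proposition}

\begin{proof}
An element of $[Q,Y_n]$ which lifts to $[Q,Y_N]$ for all $N\geq n$ vanishes at every prime by Lemma~\ref{lem height}, hence is zero. So $\lim_n[Q,Y_n]=0$. The Milnor sequence gives the isomorphism, and the map to $[Q,LY]$ factors through this limit.
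\end{proof}

Taking $Q=\Sigma^iR$ and applying Proposition~\ref{prop error}, we obtain:

\begin{theorem}\label{thm omega}
Let $\I$ be an injective class of injectives over a commutative Noetherian ring. Then $\omega$ rounds resolve every complex.\qed
\end{theorem}

\section{A transfinite cohomological dimension}
In this section we define the ordinal $\cd(\I)$, identify its finite values, and bound it by the Krull dimension.

\subsection{Words and their ranks}
A \emph{letter} is a finite sequence $\bx=(x_1,\dots,x_h)$ in $R$ with $V(\bx)\subset Z$. Let $P(\bx)$ be the complex $R^h\xrightarrow{\bx}R$ in degrees $1$ and $0$. For a \emph{word} $w=\bx_1\cdots\bx_r$ of length $|w|=r\ge0$, put
\[
P_w=P(\bx_1)\otimes\dots\otimes P(\bx_r).
\]
This perfect complex lives in degrees $0,\dots,r$ and has $R$ as its subcomplex in degree $0$. At a prime outside $Z$ each $P(\bx)$ is equivalent to a free module in degree $1$. Hence $P_w$ is $(r-1)$-connected.

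Let $c_w\in H_0(LP_w)$ be the class of $R\to P_w\to LP_w$, and $\fa_w$ its annihilator. Call $w$ \emph{essential} if $c_w\neq0$. One may think of $c_w$ as the cup product of the $r$ extension classes defined, away from $Z$, by the surjections $\bx_i\colon R^{h_i}\to R$.

For any word $v$, the class $c_{wv}$ is the image of $c_w$ under the map induced by $P_w\subset P_{wv}$. So $\fa_w\subset\fa_{wv}$, and prefixes of essential words are essential. By Lemma~\ref{lem height},
\begin{equation}\label{eq height}
\fp\supset\fa_w\ \Longrightarrow\ \height\fp\ge|w|.
\end{equation}
There is no infinite string of letters all of whose prefixes are essential. Otherwise their annihilators would stabilize at a proper ideal, and a prime containing it would contradict \eqref{eq height}. The following recursion therefore makes sense.

\begin{definition}
The \emph{rank} of an essential word is the ordinal
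\[
\rho(w)=\sup\{\rho(w\bx)+1\mid\bx\text{ a letter with }w\bx\text{ essential}\}.
\]
For inessential $w$ we set $\rho(w)=-1$. The empty word is essential since $LR\ne0$. Its rank is the \emph{cohomological dimension} $\cd(\I)$.
\end{definition}

For an ordinal $\beta$ and an integer $k\ge0$, induction on $k$ gives
\begin{equation}\label{eq rank}
\rho(w)\ge\beta+k\iff\rho(wv)\ge\beta\text{ for some word $v$ of length $k$}.
\end{equation}
The classes $c_w$ are universal in the following sense.

\begin{lemma}\label{lem extend}
Let $Q$ be perfect, concentrated in degrees $\le b$, and let $Y$ be $(b+k-1)$-connected. Every map $f\colon Q\to Y$ in $\D(R)$ extends along $Q\subset Q\otimes P_v$ for some word $v$ of length $k$.
\end{lemma}

\begin{proof}
Let $k\ge1$. Since $Y$ is $b$-connected, $[Q,Y]_\fp=0$ for $\fp\notin Z$. So the annihilator of $f$ is generated by a letter $\bx$. Then $f$ extends to the cone of $\bx\colon Q^h\to Q$. This cone is $Q\otimes P(\bx)$, which is concentrated in degrees $\le b+1$, and we continue by induction.
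\end{proof}

\begin{proposition}\label{prop finite}
For an integer $n\ge0$ we have $\cd(\I)\le n$ if and only if $H_{-i}(LR)=0$ for $i>n$, that is, $H^i_Z(R)=0$ for $i>n+1$.
\end{proposition}

\begin{proof}
By \eqref{eq rank}, $\cd(\I)\le n$ means that $c_w=0$ for all $w$ of length $n+1$. For $i>n$, Lemma~\ref{lem extend} shows that each element of $[R,\Sigma^iLR]$ is the image of such a $c_w$ under a map $LP_w\to\Sigma^iLR$. This proves one implication. Conversely, if the homology of $LR$ lies in degrees $\ge-n$ and $|w|=n+1$, then that of $LP_w\simeq LR\otimes\tau_{>n}P_w$ lies in degrees $\ge1$. The reformulation follows from (F3).
\end{proof}

\subsection{A vanishing theorem}
Define ordinals by Noetherian induction:
\[
\dim\fp=\sup\{\dim\fq+1\mid\fq\supsetneq\fp\},\qquad\dim R/\fa=\max\{\dim\fp\mid\fp\supset\fa\}.
\]
Here $\fa$ is a proper ideal, and the maximum is attained at one of its minimal primes. When finite, this is the usual Krull dimension.

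\begin{proposition}\label{prop vanishing}
We have $\cd(\I)\le\dim R$.
\end{proposition}

\begin{proof}
Let $\fa\subset\fa_w$ be a proper ideal with $g$ generators. Write $\dim R/\fa=\lambda+r$, with $r$ finite and $\lambda$ zero or a limit ordinal. We show by induction on $\lambda$ that $\rho(w)\le\lambda+r+g$. The proposition is the case where $w$ is empty, $\fa=0$ and $g=0$.

A prime $\fp\supset\fa$ with $\dim\fp\ge\lambda$ has $\height(\fp/\fa)\le r$, hence $\height\fp\le r+g$. Let $|v|=r+g+1$. By \eqref{eq height}, all primes containing $\fa_{wv}$ have dimension $<\lambda$. So either $wv$ is inessential, or $\dim R/\fa_{wv}<\lambda$ and the induction hypothesis applies. In both cases $\rho(wv)<\lambda$. Now \eqref{eq rank} gives $\rho(w)<\lambda+r+g+1$.
\end{proof}

\section{Counting the rounds}
We now prove the main theorem. The two propositions below show, from opposite sides, that one application of $E$ corresponds to adding $\omega$ to the rank of a word.

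\begin{definition}
Let $Y$ be a local complex. A word $w$ \emph{kills} $Y$ if the restriction $[Q\otimes P_w,Y]\to[Q,Y]$ is zero for all perfect $Q$. It \emph{detects} $Y$ if the restriction $[P_w,Y]\to[R,Y]=H_0(Y)$ is non-zero.
\end{definition}

\subsection{The upper bound}

\begin{proposition}\label{prop upper}
Let $Y$ be local, $w$ a word and $k\ge0$. If $wv$ kills $Y$ for all words $v$ of length $k$, then $w$ kills $EY$.
\end{proposition}

\begin{proof}
Put $Y_n=L\tau_{>n}Y$, and let $Q$ be perfect, concentrated in degrees $a,\dots,b$. Let $M_n$ be the image of the restriction $[Q\otimes P_w,Y_n]\to[Q,Y_n]$. We claim that for each $n$ there is $N\geq n$ such that $M_N\to M_n$ is zero. This implies $\lim^1M_n=0$. As $Q$ is arbitrary, Proposition~\ref{prop phantom} then shows that $w$ kills $EY$.

Choose $l\ge0$ with $a+l>n$, and $N\ge\max(n,\,b+|w|+k+l)$. Let $f\colon Q\otimes P_w\to Y_N$. Since $Y_N$ is $N$-connected, Lemma~\ref{lem extend} extends $f$ to a map
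\[
Q\otimes P_{wv}\otimes P_u\longrightarrow Y_N,\qquad|v|=k,\quad|u|=l.
\]
Restrict it to $Q\otimes P_u$ and compose with $Y_N\to Y_n$, to get $g\colon Q\otimes P_u\to Y_n$. The composite of $g$ with $Y_n\to Y$ is zero, because $wv$ kills $Y$ and $Q\otimes P_u$ is perfect. Hence $g$ factors through the fibre $\Sigma^{-1}L\tau_{\le n}Y$ of $Y_n\to Y$. But $Q\otimes P_u$ is $(a+l-1)$-connected, hence $n$-connected, so $g=0$ by Lemma~\ref{lem orth}. The restriction of $g$ to $Q$ is the image of $f$ in $M_n$, which proves the claim.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop lower}
Let $Y$ be local and $w$ a word. If $wv$ detects $Y$ for arbitrarily long words $v$, then $w$ detects $\Sigma EY$.
\end{proposition}

\begin{proof}
Let $F^n$ be the kernel of $H_0(Y)\to H_0(L\tau_{\le n}Y)$. It is a quotient of $H_0(L\tau_{>n}Y)$, so Lemma~\ref{lem height} gives
\begin{equation}\label{eq fil}
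(F^n)_\fp=0\quad\text{if }\height\fp\le n.
\end{equation}

We choose integers $0=n_0<n_1<\cdots$ and maps $a_j\colon P_w\to Y$ recursively. Given $n_j$, pick $v$ with $|v|>n_j$ and a map $P_{wv}\to Y$ whose restriction $b_j\in H_0(Y)$ is non-zero. Multiplying the map by a scalar, we may assume that the annihilator of $b_j$ is a prime $\fq_j$. Let $a_j$ be the restriction of the map to $P_w$, and take $n_{j+1}>\max(n_j,\height\fq_j)$. Since $P_{wv}$ is $n_j$-connected, $a_j$ becomes zero in $L\tau_{\le n}Y$ for $n\le n_j$.

The ideals $\bigcap_{j\ge i}\fq_j$ increase with $i$, so they stabilize at a proper ideal $\fa$. Choose a prime $\fq\supset\fa$, and then $i$ so large that $\bigcap_{j\ge i}\fq_j=\fa$ and $n_i\ge\height\fq$. The series $\sum_{j\ge i}a_j$ has finitely many non-zero terms in each $[P_w,L\tau_{\le n}Y]$, so it defines an element of the limit of these groups. By the Milnor sequence this element comes from a map $a\colon P_w\to TY$. We claim that the composite
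\[
R\longrightarrow P_w\xrightarrow{\ a\ }TY\longrightarrow\Sigma EY
\]
is non-zero, which will finish the proof.

Suppose not. Then the restriction of $a$ to $R$ comes from some $z\in H_0(Y)$. By construction
\[
z\in F^{n_i}\qquad\text{and}\qquad z-(b_i+\dots+b_l)\in F^{n_{l+1}}\quad\text{for all }l\ge i.
\]
By \eqref{eq fil} there is $s\notin\fq$ with $sz=0$. As $s\notin\fa$, there is a least $l\ge i$ with $s\notin\fq_l$. Then $sb_j=0$ for $i\le j<l$, and therefore $sb_l\in F^{n_{l+1}}$. By \eqref{eq fil} again, $sb_l$ vanishes after localization at $\fq_l$. This is impossible, since its annihilator is $\fq_l$.
\end{proof}

\begin{theorem}\label{thm main}
Let $\I$ be an injective class of injectives over a commutative Noetherian ring, and $m\ge1$ an integer. The following are equivalent.
\begin{enumerate}
\item $\cd(\I)<\omega\cdot m$.
\item $m$ rounds resolve every complex.
\item $m$ rounds resolve the complex $X_\I=\bigoplus_w\Sigma^{|w|}H_{|w|}(P_w)$ with zero differential, where $w$ runs over all words.
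\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Let $X$ be a complex. We show by induction on $j$ that every word $w$ with $\rho(w)<\omega\cdot j$ kills $E^jX$. For $j=0$ the word is inessential. Then $Q\to L(Q\otimes P_w)\simeq Q\otimes LP_w$ is zero for all perfect $Q$, so $w$ kills every local complex. If $\rho(w)<\omega\cdot(j+1)$, then $\rho(w)<\omega\cdot j+k$ for some $k$. By \eqref{eq rank} and induction, $wv$ kills $E^jX$ whenever $|v|=k$. So $w$ kills $E^{j+1}X$ by Proposition~\ref{prop upper}.

Under (1) the empty word therefore kills $E^mX$. Taking $Q=\Sigma^iR$ shows that $E^mX=0$, and Proposition~\ref{prop error} applies.

(2)$\Rightarrow$(3) is clear.

(3)$\Rightarrow$(1). The inclusion of the top cycles is an $\I$-equivalence $X_\I\to\bigoplus_wP_w$. So each $LP_w$ is a retract of $LX_\I$, and every essential word detects $LX_\I$. If $\rho(w)\ge\omega\cdot(j+1)$, then by \eqref{eq rank} there are arbitrarily long $v$ with $\rho(wv)\ge\omega\cdot j$. By Proposition~\ref{prop lower} and induction, every word of rank $\ge\omega\cdot j$ detects $\Sigma^jE^jX_\I$. Thus $\cd(\I)\ge\omega\cdot m$ implies $E^mX_\I\neq0$.
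\end{proof}

\begin{remark}
If $\cd(\I)\le n<\omega$, resolutions of modules have no homology below degree $-n$, by Proposition~\ref{prop finite} and (F2). The same holds for their products, so AB4*-$\I$-$n$ is satisfied. Conversely that axiom implies that one round suffices \cite[Theorem~6.4]{CNPS}, hence that $\cd(\I)<\omega$. Over a commutative Noetherian ring, Roos' axiom thus covers exactly the case $m=1$.
\end{remark}

\subsection{Other diagrams do not help}
The map $X\to TX$ always splits after applying $\Hom(-,W)$, for $W\in\I$, and passing to homology \cite[Proposition~5.7]{CNPS}. The next proof shows that $LX\to TX$ itself need not split. Its last step is a classical argument, in the style of Chase \cite{Chase}.

\begin{proposition}\label{prop nolimit}
If $\cd(\I)\ge\omega$, there is a complex $X$ such that $LX$ is not a retract of the limit of any small diagram of left bounded local complexes.
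\end{proposition}

\begin{proof}
If $Y=\lim Y_\alpha$ is such a limit, then $TY\to\lim TY_\alpha\simeq Y$ is a retraction of $Y\to TY$. Having such a retraction passes to retracts of $Y$. So it suffices to find $X$ for which $H_0(LX)\to H_0(TX)$ has no retraction.

The ideals $\fb_k=\bigcap_{|w|=k}\fa_w$ increase, so they stabilize at some $\fb=\fb_k$. By Lemma~\ref{lem extend}, $\fb$ annihilates $H_{-i}(LR)$ for $i\ge k$. Suppose $V(\fb)\subset Z$, and let $\by$ generate $\fb$. Then $\check C(\by)$ is trivial, so $LR\otimes\check C(\by)=0$. Hence $LR$ is a finite extension of shifts of complexes $LR[1/b]$ with $b\in\fb$. These have bounded homology, so $\cd(\I)$ is finite by Proposition~\ref{prop finite}, a contradiction. We may therefore choose a prime $\fq\supset\fb$ outside $Z$.

Put $t_0=1$ and suppose $t_j\notin\fq$ is given. As $t_j\notin\fb_{j+1}$, there are a word $w_j$ of length $j$ and a letter $\bx$ with $t_jc_{w_j\bx}\ne0$. Put $M_j=H_0(LP_{w_j})$ and $z_j=t_jc_{w_j}$. The map $M_j\to H_0(LP_{w_j\bx})$ kills $(\bx)M_j$, so $z_j\notin(\bx)M_j$. Choose $s\in(\bx)\setminus\fq$ and set $t_{j+1}=st_j$. Then $t_{j+1}\notin\fq$ and $z_j\notin t_{j+1}M_j$.

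Let $X=\bigoplus_jP_{w_j}$. By (F2) and Lemma~\ref{lem sum}, $H_0(LX)\to H_0(TX)$ is the inclusion $\bigoplus M_j\subset\prod M_j$. For each $j$, the element $z=(z_0,z_1,\dots)$ is congruent to $z_0+\dots+z_j$ modulo multiples of $t_{j+1}$. For a retraction $r$, the $j$-th component of $r(z)$ would lie in $z_j+t_{j+1}M_j$. All components of $r(z)$ would then be non-zero, which is absurd.
\end{proof}

\section{Example: Noetherian rings of infinite Krull dimension}\label{sec Krull}
The aim of this section is to show that Proposition~\ref{prop vanishing} loses nothing as far as the number of rounds is concerned. The classes we need exist over every ring of large enough dimension.

\begin{proposition}\label{prop nonvanishing}
Let $\alpha\ge1$ be a countable ordinal with $\dim R\ge\omega\cdot\alpha$. Then there is an injective class of injectives with $\cd(\I)\ge\omega\cdot\alpha$.
\end{proposition}

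\begin{proof}
Consider the tree whose nodes are the finite sequences
\[
u=((\beta_1,i_1),\dots,(\beta_r,i_r)),\qquad\alpha>\beta_1>\dots>\beta_r,\quad i_1,\dots,i_r\in\mathbb N,
\]
ordered by the prefix relation $\preceq$. Put $\alpha_u=\beta_r$, and $\alpha_u=\alpha$ for the root. Enumerate the nodes as $u_0,u_1,\dots$ so that each comes after its parent.

\emph{Step 1: a configuration of primes.} We construct primes $\fq_v$ for all nodes $v$, and sequences $\bx_{u_n}$ of length $n+1$ for $n\ge1$, such that:
\begin{enumerate}
\item[(a)] $\dim\fq_v\ge\omega\cdot\alpha_v$;
\item[(b)] for $u\ne u_0$, we have $(\bx_u)\subset\fq_v$ if and only if $u\preceq v$;
\item[(c)] the concatenation $\by_v$ of the $\bx_u$ with $u_0\neq u\preceq v$ is a regular sequence in $R_{\fq_v}$.
\end{enumerate}
For the root take any prime satisfying (a). Let $v=u_n$ have parent $p$, and assume the conditions for the earlier nodes. By (b) and (c) there is $f\notin\fq_p$ with two properties: $f\in(\bx_u)$ for all earlier $u\not\preceq p$, and $\by_p$ is regular in $R_\fq$ for every prime $\fq\supset\fq_p$ with $f\notin\fq$ (see Appendix~\ref{app}).

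Choose an integer $N$ larger than the heights of the earlier primes and than $n+1$ plus the length of $\by_p$. Since $\dim\fq_p\ge\omega\cdot\alpha_v+\omega$, we can apply Lemma~\ref{lem depth} $N$ times. We get a prime $\fq_v\supset\fq_p$ satisfying (a), with $f\notin\fq_v$ and $\depth R_{\fq_v}\ge N$. The regular sequence $\by_p$ of $R_{\fq_v}$ can thus be prolonged by $n+1$ elements of $\fq_v$, which form $\bx_v$. For reasons of height, $\fq_v$ is contained in no earlier prime. By prime avoidance we can take the first member of $\bx_v$ outside all earlier primes. This choice and that of $f$ give (b).

Let $\I$ be the class attached to $Z=\bigcup_{n\ge1}V(\bx_{u_n})$; note that $\fq_{u_0}\notin Z$. Let $w_{u_0}$ be the empty word. For $v=u_n$ with parent $p$, let $w_v$ be $w_p$ followed by $n$ copies of the letter $\bx_v$.

\emph{Step 2: every $w_v$ is essential.} For $u=u_n$ with $n\geq1$, let $C_u\subset\check C(\bx_u)$ be the subcomplex in degrees $\le n$, obtained by omitting the term $R$. There are chain maps
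\[
P(\bx_u)^{\otimes n}\longrightarrow K(\bx_u)\longrightarrow\check C(\bx_u).
\]
The first is multiplication in the Koszul algebra. The second is the tensor product of the maps given by $1$ in degree one and $1/x_i$ in degree zero. The composite lands in $C_u$ for degree reasons. Tensoring these composites gives
\[
P_{w_v}\longrightarrow Y=R_{\fq_v}\otimes\bigotimes_{u_0\ne u\preceq v}C_u .
\]
Each term of $Y$ is a finite sum of localizations of $R_{\fq_v}$ in which a member of every $\bx_u$ with $u_0\neq u\preceq v$ is inverted. By (b), a prime in $Z$ either is not contained in $\fq_v$ or contains one of these $\bx_u$. So the bounded complex $Y$ is local by (F1).

Write $\by_v=(y_1,\dots,y_h)$. Since $H_0(C_u)=H_0(\check C(\bx_u))$, we have
\[
H_0(Y)=H^h_{(\by_v)}(R_{\fq_v})=\operatorname{colim}_tR_{\fq_v}/(y_1^t,\dots,y_h^t).
\]
The composite $R\to P_{w_v}\to Y$ is the class of $1/(y_1\cdots y_h)$, which is the image of $1$ at the stage $t=1$. The transition maps are injective because the sequence is regular, so this class is non-zero. As $P_{w_v}\to Y$ factors through $LP_{w_v}$, the word $w_v$ is essential.

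\emph{Step 3: ranks.} We show $\rho(w_u)\ge\omega\cdot\alpha_u$ by induction on $\alpha_u$. The case $\alpha_u=0$ is Step~2. For each $\beta<\alpha_u$ there are infinitely many $n$ such that $u_n$ is a child of $u$ with $\alpha_{u_n}=\beta$. For these $n$, \eqref{eq rank} gives $\rho(w_u)\ge\omega\cdot\beta+n$. Taking the supremum over $n$ and $\beta$ proves the claim. At the root it says $\cd(\I)\ge\omega\cdot\alpha$.
\end{proof}

\begin{theorem}\label{thm Krull}
Let $R$ be a commutative Noetherian ring and $m\ge1$ an integer. Then $m$ rounds resolve every complex, for every injective class of injectives, if and only if $\dim R<\omega\cdot m$. If $\dim R\ge\omega^2$, there are a class and a complex for which no finite number of rounds suffices.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm main} with Propositions~\ref{prop vanishing} and~\ref{prop nonvanishing}. For the last claim take $\alpha=\omega$ and the complex $X_\I$.
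\end{proof}

\begin{example}
In Nagata's domain \cite[Example~8.1]{CNPS}, a non-zero prime lies in only finitely many maximal ideals, so it has finite dimension. Hence $\dim R=\omega$, and two rounds resolve every complex for every class, including the counterexample of \cite[Theorem~8.4]{CNPS}. More generally, commutative Noetherian rings of every ordinal dimension exist \cite{GR,Gul}. For dimension $\omega\cdot j+r$, with $j$ and $r$ finite, the worst class needs exactly $j+1$ rounds. From dimension $\omega^2$ on, Theorem~\ref{thm omega} is optimal.
\end{example}

\section{Example: finite algebras over a Noetherian ring}
We now drop commutativity. The height of a prime no longer bounds the homology of a resolution, and we control the error by its support over the base ring instead.

\subsection{Each round removes one dimension}

\begin{proposition}\label{prop algupper}
Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring $R$, with an injective class of injectives. Let $j\geq0$ be an integer and $\bx$ a finite sequence in $R$ such that all primes containing $\bx$ have dimension $<j$. Then $K(\bx)\otimes_RE^jX=0$ for every complex $X$ of $\Lambda$-modules.
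\end{proposition}

\begin{proof}
If $(\bx)=R$ the Koszul complex is contractible, which covers $j=0$. Assume the statement for $j$, and let $(\bx)$ be a proper ideal such that the primes containing it have dimension $\le j$. Put $Y=K(\bx)\otimes E^jX$. By Lemma~\ref{lem commute}, applied to $K(\bx)\otimes-$, we must show that $EY=0$.

Let $S$ be the complement of the union of the minimal primes of $(\bx)$. For $s\in S$ the induction hypothesis gives $K(\bx,s)\otimes E^jX=0$, so $s$ acts invertibly on $Y$. The members of $\bx$ act by zero on $Y$ in the derived category. The functors $L$ and $\tau_{>n}$ are $R$-linear on morphisms, by their universal properties. So each $H_i(L\tau_{>n}Y)$ is a module over the Artinian ring $\bar\Lambda=S^{-1}(\Lambda/\bx\Lambda)$, and it is torsion for $n\ge i$.

A product of torsion $\bar\Lambda$-modules is torsion. Indeed, by the descending chain condition the annihilator of an element is that of finitely many of its components, so the submodule it generates embeds in a finite product. Hence $\lim_n$ and $\lim^1_n$ of the modules $H_i(L\tau_{>n}Y)$ are torsion. Thus $EY$ is both trivial and local, so it is zero.
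\end{proof}

\subsection{Each dimension can cost one round}
Let $k$ be a field; in this subsection unadorned tensor products are over $k$. Consider the algebras and the idempotent
\[
B=k[\epsilon]/(\epsilon^2),\qquad A=\begin{pmatrix}B&k\\0&k\end{pmatrix},\qquad e=\begin{pmatrix}1&0\\0&0\end{pmatrix}.
\]
Thus $eAe=B$, and $eA=B\oplus k$ as a left $B$-module. Let $\Lambda'$ be a $k$-algebra with an injective class of injectives, and put $\Lambda=A[x]\otimes\Lambda'$. Declare a $\Lambda$-module $M$ torsion if $eM$ and $M[1/x]$ are torsion $\Lambda'$-modules. This is a proper hereditary torsion class, so it defines an injective class of injectives.

\begin{proposition}\label{prop alglower}
Let $m\ge0$. If $E^m\neq0$ on $\D(\Lambda')$, then $E^{m+1}\ne0$ on $\D(\Lambda)$.
\end{proposition}

\begin{proof}
For $n\ge1$ let $V_n=k[x]/(x^n)$, with $\epsilon$ acting by zero. The functor $\RHom_B(eA,-)\colon\D(e\Lambda e)\to\D(\Lambda)$ is right adjoint to $N\mapsto eN$. Define
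\[
\Psi_n\colon\D(\Lambda')\to\D(\Lambda),\qquad\Psi_nU=\RHom_B(eA,V_n\otimes U).
\]
Using the periodic resolution of $k$ over $B$, we get a natural decomposition of complexes of $k[x]\otimes\Lambda'$-modules
\begin{equation}\label{eq Psi}
\Psi_nU\simeq(V_n\otimes U)\oplus\prod_{j\ge0}\Sigma^{-j}(V_n\otimes U),
\end{equation}
whose first summand is $e\Psi_nU$.

We check the hypotheses of Lemma~\ref{lem commute}. The functor $\Psi_n$ is exact and preserves products and left bounded complexes. It preserves connectivity, since $H_i(\Psi_nU)$ is killed by $x^n$ and $eH_i(\Psi_nU)=V_n\otimes H_i(U)$. Its left adjoint sends $N$ to $V_n^*\otimes^{\mathbf L}_{B[x]}eN$, where $V_n^*$ is the $k$-dual. This complex lies in the localizing subcategory of $\D(\Lambda')$ generated by $eN$. So the left adjoint preserves trivial complexes, and $\Psi_n$ preserves local ones.

Choose $X'$ with $Y'=E^mX'\ne0$. As $Y'$ is local it is not trivial. After a shift there is $y\in H_0(Y')$ such that $\Lambda'y$ is not torsion. Put
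\[
X=\bigoplus_{n\ge1}\Sigma^n\Psi_nX',\qquad Y=E^mX,\qquad Y_n=E^m\Sigma^n\Psi_nX'\simeq\Sigma^n\Psi_nY'.
\]
The inclusions and projections of $X$ induce $i_n\colon Y_n\to Y$ and $p_n\colon Y\to Y_n$, with $p_ni_n=1$ and $p_ni_l=0$ for $l\neq n$. Suppose that $EY=0$. Then $Y\simeq TY$, and $Y_n\simeq TY_n$ since $Y_n$ is a retract of $Y$.

The complex $W_n=\Sigma^n\Psi_n\Lambda'$ is $(n-1)$-connected, and $y\colon\Lambda'\to Y'$ induces $\psi_n\colon W_n\to Y_n$. The factor $j=n$ of \eqref{eq Psi} gives elements
\[
\xi_n=1\otimes1\in H_0(W_n),\qquad y_n=\psi_n(\xi_n)=1\otimes y\in V_n\otimes H_0(Y')\subset H_0(Y_n).
\]
Let $W=\bigoplus_{n\geq1}W_n$, and let $\psi\colon W\to Y$ have components $i_n\psi_n$. By Lemma~\ref{lem sum} the family $(\xi_n)$ defines an element of $H_0(TW)$. Let $z\in H_0(TY)=H_0(Y)$ be its image under $T\psi$. By naturality $p_n(z)=y_n$ for all $n$. Since $W$ is $0$-connected, $L\tau_{\le0}W=0$, so $z$ vanishes in $H_0(L\tau_{\le0}Y)$. Hence $z$ comes from the torsion module $H_0(L\tau_{>0}Y)$.

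It follows that $\eta=(y_n)\in\prod_nH_0(Y_n)$ generates a torsion $\Lambda$-module $M$. So the image $\bar\eta$ of $\eta$ in $M[1/x]$ generates a torsion $\Lambda'$-module. If $\lambda\in\Lambda'$ kills $\bar\eta$, then $x^j\lambda\eta=0$ for some $j$, and a component with $n>j$ gives $\lambda y=0$. Thus $\Lambda'y$ is a quotient of $\Lambda'\bar\eta$, contrary to the choice of $y$. Therefore $E^{m+1}X=EY\ne0$.
\end{proof}

\begin{theorem}\label{thm algebra}
Let $\Lambda$ be a module-finite algebra over a commutative Noetherian ring of finite Krull dimension $d$. Then $d+1$ rounds resolve every complex of $\Lambda$-modules, for every injective class of injectives. For the algebra $A^{\otimes d}[x_1,\dots,x_d]$, which is free of rank $4^d$ over $k[x_1,\dots,x_d]$, there are a class and a complex for which $d$ rounds do not suffice.
\end{theorem}

\begin{proof}
Proposition~\ref{prop algupper}, with $j=d+1$ and the empty sequence, gives $E^{d+1}=0$. For the example, start from $k$ with the class of all vector spaces, where $E^0$ is the identity. Applying Proposition~\ref{prop alglower} $d$ times gives $E^d\ne0$. Both claims now follow from Proposition~\ref{prop error}.
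\end{proof}

\appendix
\section{Primes of large depth}\label{app}
We prove here the elementary fact used in Section~\ref{sec Krull}. It is an ordinal variant of an argument of Bass \cite{Bass}. Let $R$ be a commutative Noetherian ring.

Recall first that regularity of a sequence is an open condition. If $y_1,\dots,y_h\in\fp$ is regular in $R_\fp$, the kernels of multiplication by $y_i$ on $R/(y_1,\dots,y_{i-1})$ are finitely generated and vanish at $\fp$. They are therefore killed by some $f\notin\fp$, and the sequence is regular in $R_\fq$ for all $\fq\supset\fp$ with $f\notin\fq$.

\begin{lemma}\label{lem depth}
Let $\beta$ be an ordinal, $\fp$ a prime with $\dim\fp\ge\beta+2$, and $f\notin\fp$. There is a prime $\fq\supset\fp$ with $f\notin\fq$, $\dim\fq\ge\beta+1$ and $\depth R_\fq>\depth R_\fp$.
\end{lemma}

\begin{proof}
Let $\by$ be a sequence in $\fp$ which is a maximal regular sequence of $R_\fp$. Replace $f$ by a multiple outside $\fp$ so that $\by$ stays regular at the primes $\fq\supset\fp$ not containing $f$, and so that $f$ lies in each associated prime of $R/(\by)$ not contained in $\fp$.

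There are primes $\fp\subsetneq\fp'\subsetneq\fp''$ with $\dim\fp''\ge\beta$. The local domain $(R/\fp)_{\fp''}$ has dimension at least two. It thus has infinitely many primes of height one, and only finitely many of them contain $f$. We obtain $\fp\subsetneq\fq\subsetneq\fp''$ with $f\notin\fq$, and then $\dim\fq\ge\beta+1$. The sequence $\by$ is regular in $R_\fq$, and $\fq$ is not associated to $R/(\by)$. So $\depth R_\fq$ exceeds the length of $\by$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJS} L.~Alonso Tarr\'{\i}o, A.~Jerem\'{\i}as L\'opez and M.~J. Souto Salorio, \emph{Localization in categories of complexes and unbounded resolutions}, Canad. J. Math. \textbf{52} (2000), 225--247.

\bibitem{Bass} H.~Bass, \emph{Injective dimension in Noetherian rings}, Trans. Amer. Math. Soc. \textbf{102} (1962), 18--29.

\bibitem{BIK} D.~Benson, S.~B. Iyengar and H.~Krause, \emph{Local cohomology and support for triangulated categories}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), 573--619.

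\bibitem{Borst} P.~Borst, \emph{Classification of weakly infinite-dimensional spaces, I}, Fund. Math. \textbf{130} (1988), 1--25.

\bibitem{CNPS} W.~Chach\'olski, A.~Neeman, W.~Pitsch and J.~Scherer, \emph{Relative homological algebra via truncations}, Doc. Math. \textbf{23} (2018), 895--937. Numbering as in arXiv:1702.05357.

\bibitem{Chase} S.~U. Chase, \emph{Direct products of modules}, Trans. Amer. Math. Soc. \textbf{97} (1960), 457--473.

\bibitem{Chr} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. \textbf{136} (1998), 284--339.

\bibitem{DD} E.~Dror and W.~G. Dwyer, \emph{A long homology localization tower}, Comment. Math. Helv. \textbf{52} (1977), 185--210.

\bibitem{GR} R.~Gordon and J.~C. Robson, \emph{Krull dimension}, Mem. Amer. Math. Soc. \textbf{133} (1973).

\bibitem{Gul} T.~H. Gulliksen, \emph{The Krull ordinal, coprof, and Noetherian localizations of large polynomial rings}, Amer. J. Math. \textbf{96} (1974), 324--339.

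\bibitem{HPSV} D.~Herbera, W.~Pitsch, M.~Saor\'{\i}n and S.~Virili, \emph{A poisonous example to explicit resolutions of unbounded complexes}, arXiv:2407.09741.

\bibitem{24} S.~B. Iyengar et al., \emph{Twenty-four hours of local cohomology}, Grad. Stud. Math. \textbf{87}, Amer. Math. Soc., 2007.

\bibitem{Nee} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{Nee2} A.~Neeman, \emph{Non-left-complete derived categories}, Math. Res. Lett. \textbf{18} (2011), 827--832.

\bibitem{Roos} J.-E. Roos, \emph{Derived functors of inverse limits revisited}, J. London Math. Soc. (2) \textbf{73} (2006), 65--83.

\bibitem{Ser} C.~Serp\'e, \emph{Resolution of unbounded complexes in Grothendieck categories}, J. Pure Appl. Algebra \textbf{177} (2003), 103--112.

\bibitem{Spa} N.~Spaltenstein, \emph{Resolutions of unbounded complexes}, Compositio Math. \textbf{65} (1988), 121--154.

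\bibitem{Vir} S.~Virili, \emph{Model approximations for relative homological algebra}, arXiv:1401.7432.

\end{thebibliography}

\end{document}
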